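\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\epsilon}
\newcommand{\dom}{\preccurlyeq}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Norm}[1]{\big\lVert#1\big\rVert}
\newcommand{\triple}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\title[One-sided estimates and the shift property]{Characterising subspaces and quotients of spaces with the shift property by one-sided estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the separable Banach spaces that embed into a space with an unconditional basis having the shift property. This improves a theorem of C. Rosendal: reflexivity is not assumed, and equivalence of the odd and even parts of a branch is weakened to domination in either direction. The main step is that a basis with one of N. J. Kalton's two shift properties has a subsequence with both. The basis itself need not have both, which answers a question of Kalton.
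\end{abstract}

\maketitle

\section{The two shift properties}

This paper is about bases in which a block sequence can be moved into its own gaps at a bounded cost. Spaces are real and, unless otherwise indicated, infinite-dimensional. Unconditional bases are taken to be normalised and $1$-unconditional. We write $(x_i)\dom_C(y_i)$ if $\norm{\sum a_ix_i}\leqslant C\norm{\sum a_iy_i}$ for all finitely supported $(a_i)$. Two sequences are {\em comparable} if one of them dominates the other in this sense, for some $C$.

Following N. J. Kalton \cite{kalton}, an unconditional basis has the {\em left shift property} if there is a $C$ such that $(x_i)\dom_C(y_i)$ for all normalised block vectors
$$
x_1<y_1<x_2<y_2<\ldots<x_n<y_n.
$$
It has the {\em right shift property} if instead $(y_i)\dom_C(x_i)$. A basis with both is said to have the {\em shift property}, and we call it a {\em shift basis}. Examples are the bases of $c_0$, $\ell_p$ and Tsirelson's space \cite{cjt}. Building on work of E. Odell and T. Schlumprecht \cite{trees}, C. Rosendal proved the following.

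\begin{thm}[see \cite{rosendal}]\label{ros}
A separable reflexive space embeds into a reflexive space with a shift basis, provided that each of its normalised weakly null trees has a branch $(x_i)$ with $(x_{2i-1})\sim(x_{2i})$.
\end{thm}

Reflexivity cannot simply be deleted here. In James' space every normalised weakly null tree has a branch equivalent to the $\ell_2$ basis, and yet the space embeds into no space with an unconditional basis. As W. B. Johnson and B. Zheng did for unconditional bases \cite{jz}, we therefore use trees in the dual. A {\em weak$^*$-null tree} in $X^*$ is a family $(f_s)$ in $S_{X^*}$, indexed by the non-empty finite sequences in $\N$, such that $(f_{s^\frown n})_n$ is weak$^*$-null for every finite sequence $s$. Its {\em branches} are the sequences $(f_{(n_1,\ldots,n_i)})_{i=1}^\infty$.

\begin{defi}
A separable space $X$ has the {\em shift tree property} if every weak$^*$-null tree in $X^*$ has a branch $(f_i)$ such that $(f_{2i-1})$ and $(f_{2i})$ are comparable.
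\end{defi}

Both the constant and the direction of the domination may depend on the tree. Our main result is the following.

\begin{thm}\label{main}
For a separable Banach space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ has the shift tree property.
\item Every weak$^*$-null tree in $X^*$ has a branch $(f_i)$ with $(f_{2i-1})\sim(f_{2i})$.
\item $X$ embeds into a space with a shrinking shift basis.
\item $X$ is isomorphic to a quotient of a space with a shrinking shift basis.
\item $X$ embeds into a space with a shrinking unconditional basis having the left or the right shift property.
\end{enumerate}
Suppose these conditions hold. If $X$ is reflexive, the spaces in (3) and (4) can be taken reflexive, and otherwise $X$ embeds into $c_0$.
\end{thm}

Applied to $X=E^*$, this sharpens Theorem \ref{ros} in its original setting.

\begin{cor}\label{reflexive}
Let $E$ be separable and reflexive, and suppose that each normalised weakly null tree in $E$ has a branch $(x_i)$ for which $(x_{2i-1})$ and $(x_{2i})$ are comparable. Then $E$ embeds into, and is isomorphic to a quotient of, a reflexive space with a shift basis.
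\end{cor}

The same property also accounts for shift bases that are not shrinking. Recall that a closed subspace $Y\subseteq E^*$ is {\em norming} if $\sup_{y\in B_Y}|y(\cdot)|$ is an equivalent norm on $E$.

\begin{thm}\label{all}
A separable Banach space $E$ embeds into a space with a shift basis if and only if either $E$ or some separable norming subspace of $E^*$ has the shift tree property.
\end{thm}

The passage from domination to equivalence rests on a result about bases.

\begin{thm}\label{subsequence}
Every unconditional basis with the left or the right shift property has a subsequence with the shift property.
\end{thm}

Kalton asked in \cite[Section 2]{kalton} whether some sequence space has the left but not the right shift property, and the absence of an example is noted again in \cite{ck}. As far as we know, the question has remained open. We answer it, thereby showing that the subsequence in Theorem \ref{subsequence} is needed.

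\begin{thm}\label{example}
There is a reflexive space with an unconditional basis that has the left shift property and fails the right shift property.
\end{thm}

Apart from \cite{rosendal}, the closest earlier results are those of \cite{jz}, which produce shrinking unconditional bases with no shift estimate, and those of \cite{osz,fosz}, which produce finite-dimensional decompositions from tree estimates relative to prescribed block stable, left or right dominant bases. Sections \ref{trees} and \ref{overlap} adapt the methods of \cite{trees,rosendal,jz,fosz}. The new arguments are chiefly in Sections \ref{one} and \ref{both}.

We begin with some elementary facts. A basis has the left shift property exactly when its biorthogonal sequence has the right shift property, and vice versa \cite[Proposition 2.1]{kalton}. Also, by \cite[Theorem 1]{rosendal}, a shift basis $(e_n)$ is equivalent to $(e_{n+1})$ and admits a constant $C$ such that
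\begin{equation}\label{stable}
(x_i)\sim_C(y_i)\quad\text{if $x_i,y_i$ are normalised and supported in intervals $I_1<I_2<\ldots$.}
\end{equation}

Given a space $U$ with unconditional basis $(u_n)$ and finite-dimensional spaces $E_n$, let $(\sum E_n)_U$ be the space of sequences $x=(x^n)$, $x^n\in E_n$, for which $\bar x=\sum\norm{x^n}u_n\in U$, normed by $\norm{\bar x}$. The next lemma extends the last step of the proof in \cite{rosendal}.

\begin{lemme}\label{sums}
Suppose $U$ has a shift basis and the $E_n$ have unconditional bases with the left (respectively, right) shift property with a common constant. Then the concatenation of these bases has the same property in $(\sum E_n)_U$.
\end{lemme}

\begin{proof}
Let $x_1<y_1<x_2<\ldots$ be normalised blocks. For the set of $j$ such that $x_j+y_j$ lies in a single $E_n$, the estimate holds in each summand and hence in the sum. Distribute the other indices alternately into two sets. Within either set, the vectors $\bar x_j+\bar y_j$ are successive, so $(x_j)\sim_1(\bar x_j)\sim_C(\bar y_j)\sim_1(y_j)$ by \eqref{stable}. Now add the three estimates.
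\end{proof}

\begin{lemme}[cf. {\cite[Proposition 2.4]{kalton}}]\label{nonreflexive}
If a shift basis of $Z$ is not shrinking (respectively, not boundedly complete), then $Z$ is isomorphic to an $\ell_1$-sum (respectively, a $c_0$-sum) of finite-dimensional spaces.
\end{lemme}

\begin{proof}
By James' theorems \cite[Section 1.c]{lt}, some normalised block basis is equivalent to the basis of $\ell_1$ (respectively, $c_0$). Partition $\N$ into intervals each supporting one of its terms and apply \eqref{stable}.
\end{proof}

\section{A basis with only one shift property}\label{one}

For $0<\eps\leqslant\frac14$ and $a,b,b_1,\ldots,b_L\geqslant0$, put
$$
a\circ b=\max\{a,\;b,\;(1-\eps)a+2\eps b\},\qquad
\rho_\eps(b_1,\ldots,b_L)=(\cdots(b_1\circ b_2)\circ\cdots)\circ b_L.
$$
The operation $\circ$ is homogeneous and non-decreasing in each variable, so it distributes over maxima. Moreover,
\begin{equation}\label{circ}
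a\circ b\leqslant\max\{a,2b\},\qquad a\circ b\leqslant(1+\eps)\max\{a,b\},\qquad a\circ b=b\;\text{ if }2a\leqslant b.
\end{equation}
Applied to absolute values, $\rho_\eps$ is a $1$-unconditional norm with $\max b_i\leqslant\rho_\eps(b)\leqslant2\max b_i$.

Let $\eps_n=2^{-n-1}$ and let $L_n$ be integers to be chosen. Set $E_0=\ell_\infty^3$, and let $E_n$ be the direct sum of $2L_n+1$ copies of $E_{n-1}$, normed by applying $\rho_{\eps_n}$ to the norms of the components. We give $E_n$ the concatenated basis.

\begin{lemme}\label{left}
Whatever the $L_n$, each $E_n$ has the left shift property with constant $32$.
\end{lemme}

\begin{proof}
Let $c_n=\prod_{i=1}^n(1+\eps_i)<2$. We show by induction that, if $x_1<y_1<\ldots<y_{m-1}<x_m$ are non-zero vectors in $E_n$ with $\norm{y_j}\geqslant16\norm{x_j}$ for $j<m$, then
\begin{equation}\label{claim}
\Norm{\sum_{j\leqslant m}x_j}\leqslant c_n\max\Big\{\Norm{\sum_{j<m}y_j},\;2\norm{x_m}\Big\}.
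\end{equation}
The lemma follows by multiplying the $y_j$ by $16$. The case $n=0$ is clear, so let $n\geqslant 1$, $c=c_{n-1}$, $\eps=\eps_n$ and $\gamma_j=\norm{x_j}$. Let $\xi_w$ and $\eta_w$ be the norms of the $w$th components of $\sum x_j$ and $\sum y_j$, and put
$$
A_w=\rho_\eps(\xi_1,\ldots,\xi_w),\qquad B_w=\rho_\eps(\eta_1,\ldots,\eta_w),\qquad A_0=B_0=0.
$$

When $\xi_w\neq0$, let $j(w)$ be the largest $j$ such that $x_j$ meets the $w$th summand. Let $w_1<\ldots<w_s$ be the indices at which $j(\cdot)$ takes a value for the first time, and write $j_i=j(w_i)$, so that $j_s=m$. The inductive hypothesis, applied in the summand $w_i$, gives
$$
\xi_{w_i}\leqslant c\max\{\eta_{w_i},2\gamma_{j_i}\}.
$$
A summand $w$ with $w_i<w<w_{i+1}$, or with $w>w_i$ if $i=s$, meets no $x_j$ other than $x_{j_i}$. Hence $\xi_w\leqslant\gamma_{j_i}$ for such $w$. We claim that, for every $i$,
\begin{equation}\label{star}
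A_{w_i-1}\circ c\eta_{w_i}\leqslant cB_{w_i}.
\end{equation}

For $i=1$ this holds because $A_{w_1-1}=0$. Assume it for some $i<s$ and let $\gamma=\gamma_{j_i}$. Then $A_{w_i-1}\leqslant cB_{w_i}$, and \eqref{circ} yields
$$
A_{w_i}\leqslant\max\{cB_{w_i},\;A_{w_i-1}\circ2c\gamma\}\leqslant c\max\{B_{w_i},4\gamma\}.
$$
By \eqref{circ} again, the same bound holds for $A_{w_{i+1}-1}$. Now $y_{j_i}$ lies between $x_{j_i}$ and $x_{j_{i+1}}$, so there is a $w\in[w_i,w_{i+1}]$ with $\eta_w\geqslant\frac12\norm{y_{j_i}}\geqslant8\gamma$. If $w<w_{i+1}$, then $A_{w_{i+1}-1}\leqslant cB_{w_{i+1}-1}$, which gives \eqref{star} for $i+1$. If $w=w_{i+1}$, then $4\gamma\circ\eta_w=\eta_w$, and so
$$
A_{w-1}\circ c\eta_w\leqslant c\max\{B_{w_i}\circ\eta_w,\;\eta_w\}\leqslant cB_w.
$$
This proves the claim. Using it for $i=s$, we obtain
$$
A_{w_s}\leqslant\max\{cB_{w_s},\;A_{w_s-1}\circ2c\gamma_m\}\leqslant(1+\eps)c\max\{B_{w_s},2\gamma_m\}.
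$$
The later components have norm at most $\gamma_m$, so by \eqref{circ} they preserve this bound, and \eqref{claim} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Call $(x,y)$ a {\em shifted pair} in $E_n$ if $\norm x=1$ and, in terms of the basis,
$$
x=\sum_{j=1}^ma_je_{k_j},\qquad y=\tfrac12e_{l_0}+\sum_{j=1}^ma_je_{l_j},\qquad l_0<k_1<l_1<\ldots<k_m<l_m.
$$
In $E_0$ we have the shifted pair $(e_2,\frac12e_1+e_3)$. Suppose $(x,y)$ is a shifted pair in $E_{n-1}$ with $R=\norm y\geqslant1$, and write $\eps=\eps_n$. Let $L=L_n$ be least such that $\beta_1=(1+\eps)^{1-L}$ satisfies $R\beta_1\leqslant\frac14$. Then $L\geqslant2$ and $R\beta_1\geqslant\frac15$. Put $\beta_i=(1+\eps)^{i-2}\beta_1$ for $i\geqslant2$, so that $\beta_{L+1}=1$. With $e$ a basis vector of $E_{n-1}$, define
\begin{align*}
x'&=(0,\;\tfrac12\beta_1e,\;\beta_1x,\;\tfrac12\beta_2e,\;\beta_2x,\;\ldots,\;\tfrac12\beta_Le,\;\beta_Lx),\\
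y'&=(\tfrac12e,\;0,\;\beta_1y,\;0,\;\beta_2y,\;\ldots,\;0,\;\beta_Ly).
\end{align*}
We have $\frac12\beta_1\circ\beta_1=\beta_2$ and $(\beta_i\circ\frac12\beta_i)\circ\beta_i=\beta_{i+1}$ for $i\geqslant2$, whence $\norm{x'}=1$. Matching each term $\frac12\beta_ie$ with the first coordinate of $\beta_iy$, we see that $(x',y')$ is a shifted pair in $E_n$.

On the other hand, $\frac12\circ R\beta_1\geqslant R\beta_2+\frac14$, while for $i\geqslant2$ and $\delta\geqslant0$,
$$
(R\beta_i+\delta)\circ R\beta_i\geqslant R\beta_{i+1}+(1-\eps)\delta.
$$
Since $1-\eps\geqslant(1+\eps)^{-2}$, it follows that
$$
\norm{y'}\geqslant R+\tfrac14(1-\eps)^{L-1}\geqslant R+\tfrac14\beta_1^2\geqslant R+\frac1{100R^2}.
$$
Iterating, we get shifted pairs with $\norm y\to\infty$. The right shift property with constant $C$ would force $\norm y\leqslant C+\frac12$, so it fails in the reflexive space $(\sum E_n)_{\ell_2}$. By Lemmas \ref{sums} and \ref{left}, this space has the left shift property.
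\end{proof}

\section{Subsequences with both shift properties}\label{both}

We fix in this section an unconditional basis $(e_n)$ having the left shift property with constant $C\geqslant1$. By duality, it suffices to prove Theorem \ref{subsequence} in this case.

The idea is to place one block just before each pair of basis vectors $e_{k_j},e_{l_j}$ and another just after it, in such a way that Ramsey's theorem makes the two families of blocks indistinguishable. The one-sided estimate then traps $(e_{k_j})$ and $(e_{l_j})$ between them. To do this we work with masses instead of coefficients.

A {\em measure} is a finitely supported function $\mu\colon\N\to[0,\infty)$. Its mass is $|\mu|=\sum\mu(n)$, and $\delta_n$ denotes the unit mass at $n$. We use the entropy function (see \cite{kalton92,distortion})
$$
\Phi(\mu)=\max\Big\{\sum_{\mu(n)>0}\mu(n)\log x(n)\;\Big|\;x=\sum x(n)e_n\geqslant0,\;\norm x\leqslant1\Big\}.
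$$
For $\mu\neq0$, the maximum is attained at a normalised vector with the same support as $\mu$. Clearly $\Phi(t\delta_n)=0$. Moreover,
\begin{equation}\label{quasi}
-|\mu+\nu|\log2\leqslant\Phi(\mu+\nu)-\Phi(\mu)-\Phi(\nu)\leqslant0,
\end{equation}
where the first inequality comes from averaging the maximisers for $\mu$ and $\nu$. For a finite sequence of measures, put $\Delta(\mu_j)_j=\Phi(\sum\mu_j)-\sum\Phi(\mu_j)$.

\begin{lemme}\label{monotone}
Let $\mu_1<\nu_1<\ldots<\mu_n<\nu_n$ be measures with $|\mu_j|=|\nu_j|=m_j>0$ and $\sum m_j\leqslant1$. Then $\Delta(\nu_j)_j\leqslant\Delta(\mu_j)_j+\log C$.
\end{lemme}

\begin{proof}
Write a maximiser for $\sum\nu_j$ as $\sum a_jy_j$, where $a_j>0$ and $y_j$ is normalised with the same support as $\nu_j$. Then $\Delta(\nu_j)_j\leqslant\sum m_j\log a_j$. If $x_j$ is a maximiser for $\mu_j$, then $\norm{\sum a_jx_j}\leqslant C$. Testing with $C^{-1}\sum a_jx_j$ gives $\Delta(\mu_j)_j\geqslant\sum m_j\log a_j-\log C$.
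\end{proof}

Let $D=e^{21}C^8$. Call a finite set $s=\{k_1<l_1<\ldots<k_n<l_n\}$ {\em bad} if $(e_{l_j})\dom_D(e_{k_j})$ fails.

\begin{lemme}\label{masses}
To each bad set $s$ as above one can assign numbers $t_j(s)\geqslant0$, vanishing for $j>n$, such that $t_j(s)$ is an integer multiple of $2^{-j-1}$, $\sum t_j(s)\leqslant1$, and
$$
\Phi\big(\sum m_j\delta_{k_j}\big)-\Phi\big(\sum m_j\delta_{l_j}\big)\geqslant\tfrac14\log D-1
$$
whenever $\frac12t_j(s)\leqslant m_j\leqslant t_j(s)$ for all $j$.
\end{lemme}

\begin{proof}
Choose $a_j\geqslant0$ with $\norm{\sum a_je_{l_j}}=1>D\norm{\sum a_je_{k_j}}$, and a norm one functional $\sum b_je_{l_j}^*$ with $b_j\geqslant0$ and $\sum a_jb_j=1$. Let $t_j(s)$ be the largest multiple of $2^{-j-1}$ not exceeding $a_jb_j$. Then $\sum t_j(s)\geqslant\frac12$, so $\sum m_j\geqslant\frac14$. Summing only over the $j$ with $m_j>0$, we have
$$
\Phi\big(\sum m_j\delta_{k_j}\big)\geqslant\sum m_j\log(Da_j).
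$$
Also, for $y\geqslant0$ with $\norm y\leqslant1$,
$$
\sum m_j\log\frac{y(l_j)}{a_j}\leqslant\sum m_j\frac{y(l_j)}{a_j}\leqslant\sum b_jy(l_j)\leqslant1.
$$
Thus $\Phi(\sum m_j\delta_{l_j})\leqslant\sum m_j\log a_j+1$, and the lemma follows.
\end{proof}

We need two standard forms of Ramsey's theorem. The first is Galvin's lemma, and the second follows from the Nash-Williams theorem by diagonalisation; see \cite{gp,nw}.
\begin{itemize}
\item[(G)] For any family $\mathcal F$ of finite subsets of $\N$ there is an infinite $M\subseteq\N$ such that either $M$ contains no member of $\mathcal F$, or every infinite subset of $M$ has an initial segment in $\mathcal F$.
\item[(N)] Let $M$ be infinite. Suppose that for each finite $p\subseteq M$ we have a finite colouring of the infinite sets $N\subseteq M$, $N>p$, in which the colour of each $N$ is determined by some finite initial segment of $N$. Then there is an infinite $M'\subseteq M$ such that, for each finite $p\subseteq M'$, its colouring is constant on the infinite sets $N\subseteq M'$, $N>p$.
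\end{itemize}

Our blocks are produced by a variant of the repeated averages of \cite{amt}. For each countable ordinal $\alpha>0$, fix ordinals $\alpha[1]\leqslant\alpha[2]\leqslant\ldots<\alpha$ such that every $\beta<\alpha$ is at most $\alpha[n]$ for some $n$.

\begin{defi}
A {\em task} is a pair $(m,\alpha)$ consisting of a mass $m>0$ and a countable ordinal. Given a finite list of tasks beginning with $(m,\alpha)$, to {\em read} an integer $n$ means the following. If $\alpha=0$, we delete the first task and {\em deposit} the measure $m\delta_n$. If $\alpha>0$, we replace the first task by $n$ copies of $(m/n,\alpha[n])$. Sets of integers are read in increasing order.
\end{defi}

By induction on ordinals, if we read any infinite set, then the first $r$ tasks and all tasks derived from them disappear after finitely many steps. We say that the initial segment read up to that moment {\em clears} these $r$ tasks. It deposits exactly their total mass. The essential point is that the remaining list does not depend on which set did the clearing.

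\begin{prop}\label{nobad}
Some infinite subset of $\N$ contains no bad set.
\end{prop}

\begin{proof}
Suppose not. By (G), there is an infinite $M$ such that every infinite $N\subseteq M$ has a shortest bad initial segment $s(N)$. Let $\mathcal T$ be the collection of finite subsets of $M$ of even size having no bad initial segment. It is countable and well-founded under end extension. So there is a function $\rk\colon\mathcal T\to\omega_1$ that decreases strictly under proper end extension. All reading below starts from the list consisting of the single task $(2,\rk(\emptyset)+1)$.

We use (N) to obtain an infinite $M'\subseteq M$ with two properties.
\begin{itemize}
\item[(a)] There is a function $\tau$ such that $t_j(s(N))=\tau(\{k_1,l_1,\ldots,k_{j-1},l_{j-1}\})$ for every $j$ and every infinite $N=\{k_1<l_1<k_2<\ldots\}\subseteq M'$.
\item[(b)] Let $p<c<f$ and $p<c'<f$ be finite subsets of $M'$. Suppose that, after $p$ has been read, each of $c,c'$ clears the first $r\geqslant1$ tasks, and that $f$ then clears the rest. Let $\nu,\nu'$ be the deposits of $c,c'$, and let $\mu$ be the combined deposit of $p$ and $f$. Then
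$$
\big|\big[\Phi(\mu+\nu)-\Phi(\nu)\big]-\big[\Phi(\mu+\nu')-\Phi(\nu')\big]\big|\leqslant2^{-|p|}.
$$
\end{itemize}
For (a), given $p$ of size $2j-2$, colour $N>p$ by $t_j(s(p\cup N))$, which takes finitely many values. For (b), given $p$ and $r$, every infinite $N>p$ has a unique initial segment $c\cup f$ of the kind described. The corresponding number $h=\Phi(\mu+\nu)-\Phi(\nu)-\Phi(\mu)$ lies in $[-2\log2,0]$ by \eqref{quasi}. We colour $N$ by the integer part of $2^{|p|}h$, simultaneously for the finitely many possible $r$.

We now construct finite, possibly empty, subsets of $M'$,
$$
d_1<c_1^-<\{k_1,l_1\}<c_1^+<d_2<c_2^-<\{k_2,l_2\}<c_2^+<\ldots,
$$
each lying beyond all the preceding ones. The sets $d_j$ will be read, and so will one of $c_j^-,c_j^+$, but the $k_j,l_j$ will not. Write $p_j=\{k_1<l_1<\ldots<k_j<l_j\}$ and $t_j=\tau(p_{j-1})$. By (a), $\sum_{i\leqslant j}t_i\leqslant1$. At the start of step $j$ we require that $p_{j-1}\in\mathcal T$, that all ordinals in the current list exceed $\rk(p_{j-1})$, and that the list has total mass at least $2-\frac32\sum_{i<j}t_i$. This holds for $j=1$.

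If $t_j=0$, let $d_j=c_j^\pm=\emptyset$ and $m_j=0$, and choose any $k_j<l_j$.

If $t_j>0$, let $r$ be least such that the first $r$ tasks have total mass greater than $t_j/2$. If that total is at most $t_j$, let $d_j=\emptyset$. Otherwise the $r$th task $(m,\alpha)$ has $m>t_j/2$. We then let $d_j$ consist of a set clearing the first $r-1$ tasks, followed by an integer $n$ so large that $m/n\leqslant t_j/2$ and $\alpha[n]\geqslant\rk(p_{j-1})$. In both cases $d_j$ deposits mass at most $t_j/2$, and afterwards some initial portion of the list has total mass $m_j\in(t_j/2,t_j]$. Choose $c_j^-$ clearing this portion, then $k_j<l_j$, and then $c_j^+$ clearing the same portion. The remaining list is the same whichever of $c_j^\pm$ is read.

After step $j$, all ordinals in the list are at least $\rk(p_{j-1})$, and the mass has decreased by at most $\frac32t_j$. So if $p_j\in\mathcal T$, the requirements for step $j+1$ are met. Since $\mathcal T$ is well-founded, we eventually reach a first $n$ such that $p_n$ is bad. We finish with a set $d_{n+1}$ clearing what is left. By (a), $t_j=t_j(p_n)$ for $j\leqslant n$.

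Let $\lambda$ be the combined deposit of the $d_j$, let $\nu_j^\pm$ be the deposit of $c_j^\pm$, and put $\nu^\pm=\sum\nu_j^\pm$. From now on $j$ ranges over the indices with $m_j>0$. For each such $j$, apply (b) with $c=c_j^-$, $c'=c_j^+$ and
$$
p=d_1\cup c_1^+\cup\ldots\cup c_{j-1}^+\cup d_j,\qquad f=d_{j+1}\cup c_{j+1}^-\cup\ldots\cup c_n^-\cup d_{n+1}.
$$
The sizes of these sets $p$ are distinct, so the errors add up to at most $2$. The resulting inequalities telescope to
$$
\Phi(\lambda+\nu^-)-\sum\Phi(\nu_j^-)\leqslant\Phi(\lambda+\nu^+)-\sum\Phi(\nu_j^+)+2.
$$
Removing $\lambda$ by \eqref{quasi}, we get $\Delta(\nu_j^-)_j\leqslant\Delta(\nu_j^+)_j+4$. Two applications of Lemma \ref{monotone} now give
\begin{align*}
\Phi\big(\sum m_j\delta_{k_j}\big)&\leqslant\Delta(\nu_j^-)_j+\log C\leqslant\Delta(\nu_j^+)_j+4+\log C\\
&\leqslant\Phi\big(\sum m_j\delta_{l_j}\big)+4+2\log C.
\end{align*}
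By Lemma \ref{masses}, this forces $\log D\leqslant20+8\log C$, contrary to the choice of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subsequence}]
Let $M=\{n_1<n_2<\ldots\}$ contain no bad set, and let $x_1<y_1<x_2<\ldots$ be normalised blocks of $(e_{n_{3i}})_i$. We can choose $k_1<l_1<k_2<\ldots$ in $M$ with $e_{k_j}<x_j<y_j<e_{l_j}$. Then
$$
(y_j)\dom_C(e_{l_j})\dom_D(e_{k_j})\dom_C(x_j).
$$
So $(e_{n_{3i}})_i$ has the right shift property, and it inherits the left one.
\end{proof}

\section{Weak$^*$-null trees and skipped sequences}\label{trees}

Throughout this section, $X$ is a separable space with the shift tree property, and {\em tree} means weak$^*$-null tree in $X^*$.

Trees $T_1,T_2,\ldots$ can be {\em interleaved} along a function $c\colon\N\to\N$. To the index $(n_1,\ldots,n_i)$ we assign the vector that $T_{c(i)}$ assigns to $(n_h)_{h\leqslant i,\,c(h)=c(i)}$. If $c^{-1}(r)$ is infinite, the terms of a branch in the positions $c^{-1}(r)$ form a branch of $T_r$.

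\begin{lemme}\label{uniform}
There is a $C$ such that either every tree has a branch with $(f_{2i-1})\dom_C(f_{2i})$, or every tree has a branch with $(f_{2i})\dom_C(f_{2i-1})$.
\end{lemme}

\begin{proof}
Otherwise, for each integer $r$, let $T_{2r-1}$ and $T_{2r}$ refute the two alternatives with $C=r$. Interleave them along a function $c$ that satisfies $c(2i-1)=c(2i)$ and takes every value infinitely often. No branch of the resulting tree has comparable odd and even parts.
\end{proof}

We fix an alternative that holds and refer to it as the {\em left} or the {\em right case}, respectively. A sequence satisfying the corresponding domination with constant $C$ is called {\em $C$-ordered}.

\begin{lemme}
$X^*$ is separable.
\end{lemme}

\begin{proof}
If not, $B_{X^*}$ has an uncountable $\eps$-separated subset for some $\eps>0$. Discarding countably many points, we get such a set $A$ without weak$^*$-isolated points. Choose $k_s\in A$ with $k_s\neq k_{s^\frown n}\to k_s$ weak$^*$, and normalise the differences $k_{s^\frown n}-k_s$. This gives a tree, each of whose branches $(h_i)$ satisfies $\sup_n\norm{\sum_{i\leqslant n}a_ih_i}\leqslant2$ for some $a_i\in[\eps,2]$.

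Given a normalised weak$^*$-null sequence $(g_n)$, interleave this tree with a tree of subsequences of $(g_n)$, putting the former on the dominating side. We find that
\begin{equation}\label{bounded}
\sup_k\Norm{\sum_{i\leqslant k}a_ig_{n_i}}<\infty\quad\text{for some $n_1<n_2<\ldots$ and $a_i\in[\eps,2]$.}
\end{equation}
By the Ovsepian--Pe\l czy\'nski theorem \cite[Section 1.f]{lt}, there is a biorthogonal system $(z_n,g_n)$ with $\norm{g_n}=1$, $\sup\norm{z_n}<\infty$ and $[z_n]=X$. Then $(g_n)$ is weak$^*$-null, so \eqref{bounded} applies. The tails $\phi_k=\sum_{i\geqslant k}a_ig_{n_i}$ converge weak$^*$ and form a bounded weak$^*$-null sequence, with $\phi_k(z_{n_i})\geqslant\eps$ for $i\geqslant k$. Hence $(\phi_k)$ is seminormalised, and there is a $c>0$ with $\norm{\sum b_k\phi_k}\geqslant c\sum b_k$ for all $b_k\geqslant0$. So $(\phi_k/\norm{\phi_k})$ violates \eqref{bounded}.
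\end{proof}

We can therefore fix a biorthogonal system $(x_n,x_n^*)$ with $[x_n]=X$ and $[x_n^*]=X^*$; see \cite[Section 1.f]{lt}. A {\em blocking} is a partition of $\N$ into successive finite intervals. Given one, let $X_j$ and $F_j$ be the spans of the $x_n$ and of the $x_n^*$ over the $j$th interval. For $I\subseteq\N$, write $X_I=\sum_{j\in I}X_j$ and $F_I=\sum_{j\in I}F_j$. A sequence $(f_i)$ is {\em skipped} if
$$
f_i\in F_{(t_{i-1},t_i)}\quad\text{for some }1\leqslant t_0<t_1<t_2<\ldots.
$$

\begin{prop}\label{skipped}
There are a blocking, a shift basis $(v_j)$ and a constant $K$ such that
\begin{enumerate}
\item[(a)] $F_{\leqslant j+1}$ $2$-norms $X_{\leqslant j}$ and $X_{\leqslant j+1}$ $2$-norms $F_{\leqslant j}$, for all $j$;
\item[(b)] $(f_i)\sim_K(v_{t_i})$ for every normalised skipped sequence as above.
\end{enumerate}
\end{prop}

Note that (a) persists under further blocking, and that it implies
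\begin{equation}\label{basic}
\norm f\leqslant2\norm{f+g}\qquad(f\in F_{<t},\;g\in F_{>t}).
\end{equation}

\begin{proof}
We first find a blocking satisfying (a) for which all normalised skipped sequences are $3C$-ordered. Call a finite sequence $s$ in $S_{X^*}$ {\em good} if every tree has a branch $b$ such that $s^\frown b$ is $C$-ordered. The empty sequence is good. For each good $s$ there is an $n(s)$ such that $s^\frown f$ is good whenever $f\in S_{X^*}$ vanishes on $x_1,\ldots,x_{n(s)}$. Indeed, otherwise there is a weak$^*$-null sequence $(f_n)$ with no $s^\frown f_n$ good. Attaching a witnessing tree to each $f_n$ then shows that $s$ is not good.

Let the first interval contain $n(\emptyset)$. When $j$ intervals have been chosen, take a finite set $\mathcal N_j\subseteq S_{X^*}$ that contains $\mathcal N_{j-1}$ and a $2^{-j-3}$-net of $S_{F_I}$ for each interval $I\subseteq[1,j]$. Make the next interval so long that (a) holds for $j$ and that it ends beyond $n(s)$ for every good $s$ of length at most $j$ with terms in $\mathcal N_j$.

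Given a normalised skipped sequence $(f_i)$, choose $f_i'\in\mathcal N_{t_i-1}\cap F_{(t_{i-1},t_i)}$ within $2^{-i-3}$ of $f_i$. By induction, each initial segment of $(f_i')$ is good, so $(f_i')$ is $C$-ordered. By \eqref{basic}, $\max|a_i|\leqslant4\norm{\sum a_if_i}$, and hence $\norm{\sum a_i(f_i-f_i')}\leqslant\frac12\norm{\sum a_if_i}$. Thus $(f_i)$ is $3C$-ordered.

Next pick $u_n\in S_{F_{2n}}$ and define an unconditional basis $(e_n)$ by
$$
\triple{\textstyle\sum a_ne_n}=\max_{\pm}\Norm{\sum\pm a_nu_n}.
$$
In the left case, $(e_n)$ has the left shift property. To see this, let $y_1<z_1<y_2<\ldots$ be normalised blocks of $(e_n)$ and let $a_j$ be scalars. Choose signs attaining $\triple{\sum a_jy_j}$. They turn $y_j$ into a block $\tilde y_j$ of $(u_n)$ of norm $\lambda_j\leqslant1$. Choose also signs turning each $z_j$ into a block $\tilde z_j$ of norm $1$. The sequence $\tilde y_1,\tilde z_1,\tilde y_2,\ldots$ is skipped, so
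$$
\triple{\textstyle\sum a_jy_j}=\Norm{\sum a_j\tilde y_j}\leqslant3C\Norm{\sum a_j\lambda_j\tilde z_j}\leqslant3C\triple{\textstyle\sum a_jz_j}.
$$
In the right case, the same argument gives the right shift property. By Theorem \ref{subsequence}, there is an infinite $M$ such that $(e_n)_{n\in M}$ is a shift basis.

Now pass to a coarser blocking in which the $j$th new block contains two old blocks $F_{2n_j}$ and $F_{2n_j'}$, with $n_j<n_j'$ in $M$, neither of which is its first or last old block. Put $v_j=e_{n_j}$. Let $(f_i)$ be normalised and skipped for the new blocking, and set $k_i=n'_{t_{i-1}}$ and $l_i=n_{t_i}$. For all signs,
$$
\pm u_{k_1},\;f_1,\;\pm u_{l_1},\;\pm u_{k_2},\;f_2,\;\pm u_{l_2},\;\ldots
$$
is skipped for the old blocking, as are its subsequences. Hence $(e_{k_i})\dom_{3C}(f_i)\dom_{3C}(e_{l_i})$ in the left case, and the reverse holds in the right case. Since $k_1<l_1<k_2<\ldots$ lie in $M$, the sequences $(e_{k_i})$ and $(e_{l_i})=(v_{t_i})$ are uniformly equivalent. This proves (b).
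\end{proof}

\section{Cutting functionals into skipped pieces}\label{overlap}

We keep the notation of Proposition \ref{skipped}. The following is a weak$^*$ version of the decomposition lemma of Johnson \cite{johnson} and of Odell and Schlumprecht \cite[Corollary 4.4]{trees}.

\begin{lemme}\label{cut}
Let $(\eps_j)$ be a decreasing positive sequence with $\sum\eps_j\leqslant\frac18$. There are integers $N_j$, with $N_{-1}=0$, $N_0=1$ and $N_j\geqslant N_{j-1}+2$ for $j\geqslant1$, having the following property. For each $f\in B_{X^*}$ there are $t_j\in(N_{j-1},N_j)$ and $g_j\in F_{(t_{j-1},t_j)}$, where $t_0=0$, such that
\begin{enumerate}
\item[(a)] $\norm{\sum_{j\leqslant n}g_j}\leqslant3$ for all $n$;
\item[(b)] $\sum g_j$ converges weak$^*$ to a functional within $\frac12$ of $f$;
\item[(c)] $\norm{g_j}\leqslant6\norm{f|_{H_j}}+30\eps_{j-1}$, where $H_j=X_{(N_{j-2},N_j)}$ and $\eps_0=\eps_1$.
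\end{enumerate}
\end{lemme}

\begin{proof}
Suppose $N_{j-1}$ is given. For each $f\in B_{X^*}$ there are $t>N_{j-1}$ and $p\in F_{<t}$ with $\norm{f-p}<\eps_j$. The condition $\norm{(f'-p)|_{X_{\leqslant t}}}<\eps_j$ defines a weak$^*$-open neighbourhood of $f$. Finitely many of these neighbourhoods cover $B_{X^*}$, and we take $N_j$ larger than the corresponding values of $t$.

So, given $f\in B_{X^*}$, we have $t_j\in(N_{j-1},N_j)$ and $p_j\in F_{<t_j}$ with
$$
\norm{p_j}\leqslant2,\qquad\Norm{(f-p_j)|_{X_{\leqslant t_j}}}<\eps_j.
$$
In particular, $p_j\to f$ weak$^*$. For $j\geqslant2$, the restriction of $p_j-p_{j-1}$ to $X_{\leqslant t_{j-1}}$ has norm at most $2\eps_{j-1}$. By Proposition \ref{skipped}(a) and duality, it has an extension $r_j\in F_{\leqslant t_{j-1}+1}$ with $\norm{r_j}\leqslant4\eps_{j-1}$. Put $g_1=p_1$ and $g_j=p_j-p_{j-1}-r_j$. As $t_{j-1}+1<t_j$, we have $g_j\in F_{(t_{j-1},t_j)}$. Since $\sum\norm{r_j}\leqslant\frac12$, conditions (a) and (b) follow.

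For (c), note first that $\norm{g_1}\leqslant2\norm{p_1|_{X_{\leqslant t_1}}}\leqslant2\norm{f|_{H_1}}+2\eps_1$. For $j\geqslant2$, let $H=X_{[t_{j-1},t_j]}\subseteq H_j$. The annihilator of $H$ in the dual of $X_{\leqslant t_j}$ consists of the restrictions of elements of $F_{<t_{j-1}}$. Hence, by Proposition \ref{skipped}(a) and \eqref{basic},
$$
\norm{g_j|_H}=\min_{h\in F_{<t_{j-1}}}\Norm{(g_j+h)|_{X_{\leqslant t_j}}}\geqslant\tfrac12\min_{h\in F_{<t_{j-1}}}\norm{g_j+h}\geqslant\tfrac16\norm{g_j}.
$$
On $H$ we have $f-g_j=(f-p_j)+r_j$, which has norm at most $5\eps_{j-1}$ there. This gives (c).
\end{proof}

We can now assemble the proof of the main result.

\begin{proof}[Proof of Theorem \ref{main}]
The implications (2)$\Rightarrow$(1) and (3)$\Rightarrow$(5) are trivial.

(1)$\Rightarrow$(3) and (4): Apply Lemma \ref{cut} with $\sum_{j\geqslant1}\eps_j\leqslant1/(240(2K+1))$. Put $w_j=v_{N_j}$ and $W=[w_j]$. By Proposition \ref{skipped}(b), $W$ embeds into the separable dual $X^*$. It therefore contains no copy of $c_0$, and $(w_j)$ is boundedly complete \cite[Sections 1.c and 2.e]{lt}. So $U=[w_j^*]$ has a shrinking shift basis and $U^*=W$. Let $G_j=F_{(N_{j-2},N_j)}$ and consider
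$$
S\colon\big(\textstyle\sum G_j\big)_W\to X^*,\qquad S(h_j)_j=\sum h_j.
$$
The sequences $(h_2,h_4,\ldots)$ and $(h_3,h_5,\ldots)$ are skipped, so $\norm S\leqslant2K+1$.

Given $f\in B_{X^*}$, let $g=(g_j)$ be as in Lemma \ref{cut}. Then $g_j\in G_j$, and $(g_j)_{j\geqslant2}$ is skipped. Also $(v_{t_j})$ is uniformly equivalent to $(w_j)$, since $t_1<N_1<t_2<\ldots$. By Lemma \ref{cut}(a) and bounded completeness, $g$ belongs to $(\sum G_j)_W$, with norm bounded independently of $f$. As $\norm{f-Sg}\leqslant\frac12$, iteration shows that $S$ is onto. Hence $S^*$ is an isomorphic embedding. It sends $x\in X$ to $(x|_{G_j})_j$, which is finitely supported when $x$ is in the span of the $x_n$. Thus $X$ embeds into $(\sum G_j^*)_U$.

Next let $Rf=(f|_{H_j})_j$. If $f=S(h_j)_j$, then $f$ agrees on $H_j$ with $h_{j-1}+h_j+h_{j+1}$, where $h_0=0$. Since $S$ is onto and $(w_j)\sim(w_{j+1})$, it follows that $R$ is a bounded operator from $X^*$ to $(\sum H_j^*)_W$. For $\norm f=1$, Lemma \ref{cut}(b) and (c) give
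$$
\tfrac12\leqslant\norm{Sg}\leqslant(2K+1)\Big(6\norm{Rf}+60\sum_{j\geqslant1}\eps_j\Big)\leqslant6(2K+1)\norm{Rf}+\tfrac14.
$$
So $R$ is an isomorphic embedding. It is the adjoint of the map $(z_j)_j\mapsto\sum z_j$ from $(\sum H_j)_U$ to $X$, which is therefore bounded and onto.

Choose $k_j$ so large that $G_j^*$ $2$-embeds into $\ell_\infty^{k_j}$ and $H_j$ is $2$-isomorphic to a quotient of $\ell_1^{k_j}$. Then $X$ embeds into $(\sum\ell_\infty^{k_j})_U$ and is isomorphic to a quotient of $(\sum\ell_1^{k_j})_U$. The natural bases of these two spaces are shrinking, and they have the shift property by Lemma \ref{sums}.

If $X$ is reflexive, then so are $W$, $U$ and both sums. If it is not, then the basis of $(\sum\ell_\infty^{k_j})_U$ is not boundedly complete. By Lemma \ref{nonreflexive}, that space is a $c_0$-sum of finite-dimensional spaces, and so embeds into $c_0$.

(4)$\Rightarrow$(2): The adjoint of a surjection $Z\to X$ carries a weak$^*$-null tree to a seminormalised weak$^*$-null tree in $Z^*$. The latter has a branch that is a small perturbation of a block sequence of the dual basis, and the dual basis has the shift property.

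(5)$\Rightarrow$(1): Let $X\subseteq Z$, where the basis of $Z$ is shrinking and has the right shift property with constant $C$. For the left shift property, exchange odd and even indices below.

Let $(f_n)$ be normalised and weak$^*$-null in $X^*$. After passing to a subsequence, we can find
\begin{itemize}
\item a weak$^*$-null sequence of extensions $\tilde f_n\in2B_{Z^*}$, and
\item a weakly null sequence $y_n\in2B_X$ with $f_n(y_n)\geqslant\frac12$.
\end{itemize}
For the first, subtract from Hahn--Banach extensions a weak$^*$ subsequential limit. For the second, take differences along a sufficiently sparse weakly Cauchy subsequence of almost norming vectors, using that $Z^*$ is separable.

Consequently, any weak$^*$-null tree has a branch $(f_i)$ with associated $\tilde f_i,y_i$ and interval projections $I_1<I_2<\ldots$ such that
$$
\norm{\tilde f_i-\tilde f_iI_i}\leqslant2^{-i},\qquad\norm{y_i-I_iy_i}\leqslant2^{-i},\qquad\sum_{i\neq j}|f_i(y_j)|\leqslant\tfrac14.
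$$
Given finitely many scalars $a_i$, let $g=\sum a_if_{2i}$ and $m=\max|a_i|$. Evaluating $g$ at a suitable $y_{2j}$ gives $m\leqslant8\norm g$. For $x\in B_X$, put $b_i=\norm{I_{2i-1}x}$ and $y=\sum{\rm sign}(a_i)b_iy_{2i}\in X$. The right shift property gives $\norm y\leqslant2C+1$, while $g(y)\geqslant\frac12\sum|a_i|b_i-\frac m4$. Therefore
$$
\sum a_if_{2i-1}(x)\leqslant2\sum|a_i|b_i+m\leqslant4g(y)+2m\leqslant(8C+20)\norm g.
$$
So $(f_{2i})$ dominates $(f_{2i-1})$.
\end{proof}

Corollary \ref{reflexive} follows by taking adjoints in (3) and (4) for $X=E^*$. It remains to deal with arbitrary shift bases.

\begin{proof}[Proof of Theorem \ref{all}]
If $E$ has the shift tree property, Theorem \ref{main} applies directly. If a separable norming subspace $Y\subseteq E^*$ has it, then $Y$ is isomorphic to a quotient of a space $Z$ with a shrinking shift basis. So $E$ embeds into $Y^*$, and hence into $Z^*$, which has a shift basis.

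Conversely, let $E\subseteq Z$, where $Z$ has a shift basis. If the basis is shrinking, then $E$ has the shift tree property. Otherwise, by Lemma \ref{nonreflexive}, we may assume that $Z=Z_0^*$, where $Z_0$ is a $c_0$-sum of finite-dimensional spaces. A small perturbation of a block sequence of $Z$ then spans a complemented copy of $\ell_1$ in $E$, so $E\cong E\oplus\ell_1$.

Let $(z_n)$ be dense in $B_Z$, put $Y=Z_0\oplus_\infty c_0$, and define an isomorphic embedding
$$
J\colon E\oplus_1\ell_1\to Z\oplus_1\ell_1=Y^*,\qquad J(x,a)=\Big(x+\sum a_nz_n,\;a\Big).
$$
For $y=(\phi,b)\in Y$, using that $b_n\to0$ and that every tail of $(z_n)$ is dense in $B_Z$, we have
$$
\norm{J^*y}\geqslant\sup_n|z_n(\phi)+b_n|\geqslant\max\{\norm\phi,\;\norm b-\norm\phi\}\geqslant\tfrac12\norm y.
$$
Thus $J^*Y$ is a subspace of $(E\oplus\ell_1)^*$ isomorphic to $Y$, and it is norming because $J$ is an isomorphic embedding. As $Y$ embeds into $c_0$, it has the shift tree property by Theorem \ref{main}.
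\end{proof}

\end{document}
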